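\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vrm}[2]{\mathrm{VR}^m_\leq(#1;#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\FR}{\mathrm{FillRad}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\arcs}{\mathrm{arcs}}
\newcommand{\gap}{\mathrm{gap}}

\title[The Filling Radius of Quaternionic Projective Space]{Vietoris--Rips Metric Thickenings and the Filling Radius of Quaternionic Projective Space}
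\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental class of a closed Riemannian manifold dies in its Vietoris--Rips metric thickenings at twice Gromov's filling radius.
This scale is known for spheres and for real and complex projective spaces, while the quaternionic case has been open since Katz's work of 1983.
Normalizing projective lines to be unit spheres, we prove that the rational filling radius of $\HP^n$ is $\frac12\arccos\big({-1}/(3+\sec\frac{\pi}{4n-1})\big)$ for all but finitely many $n$.
We also prove that the integral filling radii have supremum $\frac12\arccos(-\frac13)$, and that the mod $2$ filling radius is $\frac12\arccos(-\frac15)$ for every odd $n$.
The fillings are built from the odd-dimensional spheres that occur as metric thickenings of the circle.
The lower bounds come from equivariant localization on a compact space of measures that does not depend on $n$.
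\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The Vietoris--Rips complexes of a closed Riemannian manifold recover the manifold at small scales and are contractible at large ones, and little is known about the scales in between.
The circle is the main exception.
Its complexes were determined in~\cite{AA}, and its metric thickenings, in the sense of~\cite{AAF}, were shown by Moy~\cite{Moy} to run through the odd-dimensional spheres.
The paper~\cite{Moy} closes by asking what can be done for higher-dimensional spheres and other compact manifolds.
The oldest form of this question asks when the fundamental class dies.
By~\cite{LMO}, this happens at twice the filling radius, the invariant that Gromov~\cite{Gromov} introduced to prove his systolic inequality.

Exact filling radii are rare.
Katz~\cite{Katz83} took up the problem for two-point homogeneous spaces and solved it for spheres and real projective spaces.
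He later found the rational filling radius of $\CP^n$ and the integral filling radius of $\CP^2$~\cite{Katz91}.
In all of these cases the fundamental class dies at the first change of homotopy type.
Very recently, Zhao, Gan, and Yu~\cite{ZGY} found the integral filling radius of every $\CP^n$ and showed that it tends to one third of the diameter.
For $\HP^n$, with projective lines normalized to be unit $4$-spheres, the results of~\cite{Katz83} place the filling radius between $\frac12\arccos(-\frac15)$ and $\frac\pi3$.
To our knowledge, no exact value was known for any $n\geq2$ and any coefficients.

Our main results, contained in Theorems~\ref{thm:integral} and~\ref{thm:rational}, are
\begin{align*}
\FR(\HP^n;\Q)&=\frac12\arccos\left(\frac{-1}{3+\sec\frac{\pi}{4n-1}}\right) &&\text{for all but finitely many $n$},\\
\FR(\HP^n;\F_2)&=\tfrac12\arccos\left(-\tfrac15\right) &&\text{for all odd $n$},\\
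\sup_n\,\FR(\HP^n;\Z)&=\tfrac12\arccos\left(-\tfrac13\right).
\end{align*}
The first formula is an upper bound for every $n$.
The supremum is approached as $n$ becomes highly divisible by $2$, and the integral radius exceeds the rational one by a definite amount for all large $n$.
Thus $\HP^n$ differs from $\CP^n$ in two ways: its rational filling radius depends on $n$, and its integral filling radius stays away from one third of the diameter.

The first formula comes from the circle.
A measure on a projective line whose barycenter is the center of that line can be used to contract the line.
To fill $\HP^n$, we need to do this continuously for a $(4n-4)$-dimensional family of lines.
We use measures supported on three points and a circle in $S^4$.
A suitable family exists once the metric thickening of that circle has become $S^{4n-1}$, that is, once it contains a regular $(4n-1)$-gon.

Most of our work goes into showing that no other measures do better.
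Any filling must pass through measures whose second moment has a double top eigenvalue, and a certain characteristic class must be nonzero on the space of these measures.
Characteristic classes of high degree are carried by measures with symmetry.
We prove sharp lower bounds for the diameter of symmetric measures, namely $\arccos(-\frac13)$ for one involution and $\arccos(-\frac14)$ for circle actions.
In the second case, equality forces the support to be three points and a circle.
Near this configuration we count arcs on the circle as in~\cite{Moy}.

The idea of filling a projective space by contracting its lines is due to Katz~\cite{Katz91}.
The complex analog of our characteristic class, and its dependence on prime powers, appear in~\cite{ZGY}, where the lower bounds rest on a combinatorial classification specific to complex phases.
We replace that classification by localization and moment inequalities.
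The configurations of three points and an odd polygon are iterated stacks in the sense of Lov\'asz~\cite{Lovasz}; M\'emoli and Wang~\cite{MW} show that they are critical for the diameter, with diameters accumulating at $\arccos(-\frac14)$.
Our use of odd trigonometric moments follows~\cite{ABF}, and the equivariant cohomology of the thickenings of the circle is computed in~\cite{ALMSD}.

The plan of the paper is the following.
Section~\ref{section:notation} fixes notation, and Section~\ref{section:filling} constructs the fillings.
Section~\ref{section:balanced} reduces lower bounds to a problem about measures on $\R^5$.
In Section~\ref{section:symmetry} we study the symmetric measures and obtain the results over $\Z$ and $\F_2$.
Section~\ref{section:longitudes} treats sets near the extremal configuration, with one computation postponed to the appendix, and Section~\ref{section:rational} determines the rational filling radius.

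\section{Background, Notation, and Conventions}\label{section:notation}

\subsection{Metric Thickenings and the Filling Radius}

For a compact metric space $X$, the metric thickening $\vrm{X}{r}$ is the space of finitely supported probability measures whose support has diameter at most $r$.
It carries the Wasserstein topology, which is the topology of weak convergence, and it contains $X$ as the set of delta measures.

If $X$ is a closed oriented Riemannian manifold and $\Lambda$ is a ring, $\FR(X;\Lambda)$ is the infimal radius of a neighborhood of $X\subset L^\infty(X)$ in which $[X]$ bounds over $\Lambda$.
By Theorem~4.1 of~\cite{LMO}, twice this number is the infimal scale at which $[X]$ bounds in the Vietoris--Rips complex.
The same is true for metric thickenings (see~\cite{AMMW}).
Indeed, the complex maps continuously to the thickening, and a partition of unity subordinate to finitely many $\varepsilon$-balls maps $\vrm{X}{r}$ to the complex at scale $r+2\varepsilon$.
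We will therefore study
\[
r_n(\Lambda)=\inf\{r \mid [\HP^n]=0\text{ in }H_{4n}(\vrm{\HP^n}{r};\Lambda)\}=2\,\FR(\HP^n;\Lambda).
\]
Note that $r_n(\Lambda)\leq r_n(\Z)$ for every $\Lambda$.

\subsection{Coordinates on Projective Space}\label{subsection:coordinates}

Points of $\HP^n$ are represented by unit vectors in the right $\HH$-module $\HH^{n+1}$, with $\ip xy=x^*y$ and $d(x,y)=2\arccos|\ip xy|$.
We describe a scale $r$ by either of the numbers
\[
c=-\cos r,\qquad \theta=\tfrac12(1-c),
\]
so that $d(x,y)\leq r$ if and only if $|\ip xy|^2\geq\theta$.
Hermitian operators have the inner product $(A,B)=\mathrm{Re}\,\mathrm{tr}(AB)$, and $(xx^*,yy^*)=|\ip xy|^2$.

Let $V\subseteq\HH^{n+1}$ have dimension $2$.
The traceless Hermitian operators on $V$ form a Euclidean space $\fp(V)\cong\R^5$ under $u\cdot u'=\frac12(u,u')$.
We split a Hermitian operator $A$ of trace $1$ into its block $\frac12(t_A+u_A)$ on $V$, where $t_A\in\R$ and $u_A\in\fp(V)$, its off-diagonal part $A^o$, and its block $A^\perp$ on $V^\perp$, which has trace $s_A=1-t_A$.
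Then
\begin{equation}\label{eq:blocks}
(A,B)=\tfrac12(t_At_B+u_A\cdot u_B)+(A^o,B^o)+(A^\perp,B^\perp).
\end{equation}
For $A=xx^*$ we write $t_x,u_x,s_x$, and in this case $|u_x|=t_x$.
The map $x\mapsto u_x$ identifies the projective line $P(V)$ isometrically with the unit sphere of $\fp(V)$.
Splitting $\ip xy$ along $V\oplus V^\perp$ gives
\begin{equation}\label{eq:triangle}
|\ip xy|\leq\sqrt{\tfrac12(t_xt_y+u_x\cdot u_y)}+\sqrt{s_xs_y}.
\end{equation}

The group $\mathrm{Sp}(2)$ acts on $\fp(\HH^2)$ through the double cover $\mathrm{Sp}(2)\to\mathrm{SO}(5)$.
Let $T$ be its diagonal torus, with basic characters $e_1,e_2$.
As a representation of $T$, the space $\fp(\HH^2)$ is the sum of a trivial line and two planes of weights $e_1-e_2$ and $e_1+e_2$.
In particular, $\iota=\mathrm{diag}(1,-1)$ acts as $-1$ on both planes.

\subsection{Characteristic Classes}

Let $V$ be a quaternionic vector bundle of rank $2$, with frame bundle $\mathrm{Fr}(V)$.
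The cohomology of the base injects into that of $\mathrm{Fr}(V)/T$, where we identify characters with their first Chern classes.
The characteristic classes of $V$ are the symmetric polynomials in $\xi_1=e_1^2$ and $\xi_2=e_2^2$.
Rationally, they are the polynomials in the Pontryagin classes of $\fp(V)$.

Write $\xi=-c_2$ for the tautological line bundle on $\HP^n$ or on $P(V)$.
On $P(V)$ we have $(\xi-\xi_1)(\xi-\xi_2)=0$, so the integral of $\xi^n$ over the fiber is
\[
h_{n-1}(V)=\frac{\xi_1^n-\xi_2^n}{\xi_1-\xi_2}.
\]
We ignore overall signs.
Vanishing statements on spaces of measures refer to \v{C}ech cohomology, so a class that vanishes on a closed set vanishes on a neighborhood of it.
We use the following standard form of localization (see Section~III.3 of~\cite{tomDieck}).

\begin{lem}\label{lemma:localization}
Let $T$ act on a compact metrizable space $Y$, and let $\mathcal X$ be a set of characters such that each stabilizer lies in the kernel of some member of $\mathcal X$.
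Then there are $\chi_1,\dots,\chi_N\in\mathcal X$ such that $\chi_1\cdots\chi_N=0$ in $H^{2N}(P/T;\Z)$ for every principal $T$-bundle $P$ with an equivariant map to $Y$.
\end{lem}

\begin{proof}
Given $y\in Y$, choose $\chi\in\mathcal X$ trivial on its stabilizer.
Extend the function $gy\mapsto\chi(g)$ continuously to $Y$, and average it to make it equivariant.
Finitely many such functions have no common zero.
They give a nowhere zero section of a sum of line bundles over $P/T$, whose Euler class therefore vanishes.
\end{proof}

\subsection{Arcs on the Circle}

Let $\Theta\subset S^1$ be nonempty and closed, and suppose $\gap(\Theta)=\pi-\diam(\Theta)$ is positive.
Following~\cite{Moy}, color $\Theta$ blue and $-\Theta$ red.
A \emph{switch} is a component of the uncolored set with one endpoint of each color.
Switches come in antipodal pairs, and we let $\arcs(\Theta)$ be the number of pairs.
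This number is odd, since a half turn reverses colors.
Each switch has length at least $\gap(\Theta)$, so
\begin{equation}\label{eq:arcs}
\arcs(\Theta)\leq\pi/\gap(\Theta).
\end{equation}
Equivalently, $\arcs(\Theta)$ is the largest number of points of $\Theta$ that alternate with their antipodes.
It is therefore monotone under inclusion, and it is unchanged when the points move continuously while the gap stays positive.
The next lemma is essentially the argument of~\cite{ABF}.

\begin{lem}\label{lemma:moments}
Let $\nu$ be a probability measure on $S^1$ whose support has positive gap, and let $l$ be odd.
If the Fourier coefficients $\hat\nu(1),\hat\nu(3),\dots,\hat\nu(l)$ vanish, then $\arcs(\supp(\nu))\geq l+2$.
\end{lem}

\begin{proof}
Choose angles $\vartheta_1,\dots,\vartheta_a$, one from each pair of switches.
The function $\prod_i\sin(\vartheta-\vartheta_i)$ changes sign once in each switch and nowhere else, so its integral against $\nu$ is nonzero.
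It involves only odd frequencies of size at most $a$, so $a>l$.
\end{proof}

\section{Filling by Families of Polygons}\label{section:filling}

We begin with a way to contract many projective lines at once.

\begin{lem}\label{lemma:cone}
Let $Z$ be a closed $\Lambda$-oriented manifold of dimension $4n-4$, let $V\to Z$ be a quaternionic bundle of rank $2$, and suppose $c=-\cos r>0$.
Suppose there is a continuous family of measures $\mu_z\in\vrm{P(V_z)}{r}$ whose barycenters in $\fp(V_z)$ have norm less than $c$.
Then the number $h_{n-1}(V)[Z]$ annihilates $[\HP^n]$ in $H_{4n}(\vrm{\HP^n}{r};\Lambda)$.
\end{lem}

\begin{proof}
The Stiefel manifold of $2$-frames in $\HH^{n+1}$ is $(4n-2)$-connected, so $V$ embeds isometrically in $Z\times\HH^{n+1}$.
The resulting map $P(V)\to\HP^n$ has degree $\xi^n[P(V)]=h_{n-1}(V)[Z]$.
For $u\in P(V_z)$, the measure $(u\cdot u'+c)_+\,d\mu_z(u')$ is nonzero by the assumption on barycenters.
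Let $\mu_{z,u}$ be its normalization.
Its support is contained in that of $\mu_z$ and lies within distance $r$ of $u$.
Hence the line segments from $\delta_u$ to $\mu_{z,u}$ and from $\mu_{z,u}$ to $\mu_z$ lie in $\vrm{\HP^n}{r}$.
They deform our map to one that factors through $Z$, which has no homology in degree $4n$.
\end{proof}

For $n\geq1$, define
\[
\alpha_n=\arccos\left(\frac{-1}{3+\sec\frac{\pi}{4n-1}}\right),\qquad
\beta_n=\arccos\left(\frac{-1}{1+2\sec\frac{\pi}{4n-1}}\right).
\]
Both sequences start at $\arccos(-\frac15)$ and are strictly increasing.
Their limits are $\arccos(-\frac14)$ and $\arccos(-\frac13)$.

\begin{prop}\label{prop:upper}
For all $n\geq1$, we have $r_n(\Q)\leq\alpha_n$ and $r_n(\Z)\leq\beta_n$.
If $n_2$ is the largest power of $2$ dividing $n$, then $r_n(\F_2)\leq\beta_{n_2}$.
\end{prop}

\begin{proof}
Let $\gamma=\pi/(4n-1)$, let $L$ be the hyperplane bundle on $\CP^{2n-1}$, and let $l\in\{1,2\}$.
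By Theorem~2 of~\cite{Moy}, $\vrm{S^1}{\pi-\gamma}\simeq S^{4n-1}$.
Since $\CP^{2n-1}$ has dimension $4n-2$, obstruction theory gives a continuous family of finitely supported measures $\nu_z$ of diameter at most $\pi-\gamma$ on the unit circles of $L^l$.
Their barycenters form a section of $L^l$.
Approximate it by a smooth section transverse to zero, and let $Z_l$ be the zero set of the approximation.
Then $c_1(L)^{2n-2}[Z_l]=l$, and over $Z_l$ the barycenters are as small as we like.

For the first bound, take $V=(L\oplus L)\otimes_\CC\HH$ over $Z_2$.
Then $h_{n-1}(V)[Z_2]=2n$ and $\fp(V)=\R^3\oplus L^2$.
Let $c=1/(3+\sec\gamma)$, choose unit vectors $p_1,p_2,p_3\in\R^3$ with pairwise inner products $-c$, and put $z_0=-\frac{c}{1-2c}(p_1+p_2+p_3)$.
Then
\begin{equation}\label{eq:model}
z_0\cdot p_j=-c,\qquad |z_0|^2=\frac{3c^2}{1-2c},\qquad \frac{c+|z_0|^2}{1-|z_0|^2}=\frac{c}{1-3c}=\cos\gamma.
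\end{equation}
Place $\nu_z$ on the circle of unit vectors whose $\R^3$ component is $z_0$.
By~\eqref{eq:model}, its support together with the $p_j$ has all inner products at least $-c$.
Since $0$ is a convex combination of $z_0,p_1,p_2,p_3$, a fixed convex combination of $\nu_z$ and the $\delta_{p_j}$ has small barycenter, and Lemma~\ref{lemma:cone} applies.

For the second bound, take $V=(L\oplus\CC)\otimes_\CC\HH$ over $Z_1$.
Then $h_{n-1}(V)[Z_1]=1$ and $\fp(V)=\R\oplus L\oplus L$.
Let $c=1/(1+2\sec\gamma)$, and place $\frac12\nu_z$ on each of the two circles of unit vectors $(\sqrt c,f,0)$ and $(-\sqrt c,0,f)$.
Inner products between the circles equal $-c$, and those within a circle are at least $c-(1-c)\cos\gamma=-c$.
Again Lemma~\ref{lemma:cone} applies.

For the third bound, take the second family with $n_2$ in place of $n$.
Pull it back to $Z_1\times\RP^{4(n-n_2)}$, and tensor $V$ with the tautological real line bundle, whose first Stiefel--Whitney class we call $y$.
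This leaves $\fp(V)$ unchanged and replaces $\xi_i$ by $\xi_i+y^4$ modulo $2$.
The class $h_{n-1}$ becomes $\sum_{j\geq1}\binom nj y^{4(n-j)}h_{j-1}(V)$, which evaluates to the odd number $\binom{n}{n_2}$.
\end{proof}

\section{Balanced Measures}\label{section:balanced}

From now on, assume $\theta>\frac13$.
Let $M_n(\theta)$ be the compact space of Borel probability measures on $\HP^n$ such that $|\ip xy|^2\geq\theta$ for all $x,y$ in the support.
It contains $\vrm{\HP^n}{r}$.
For $\mu\in M_n(\theta)$, let $\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of $\rho=\int xx^*\,d\mu$, padded with zeros.
They sum to $1$, so
\[
\lambda_1\geq(\rho,\rho)\geq\theta>\tfrac13\geq\lambda_3.
\]
Call $\mu$ \emph{balanced} if $\lambda_1=\lambda_2$.
The balanced measures form a closed subspace $D_n(\theta)$, and their top eigenspaces form a bundle $V$ of rank $2$ over it.

\begin{lem}\label{lemma:obstruction}
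If $h_{n-1}(V)=0$ in $H^*(D_n(\theta);\Lambda)$ for a field $\Lambda$, then $r_n(\Lambda)\geq r$.
If $h_{n-1}$ is congruent modulo a prime $p$ to an integral symmetric polynomial $\varphi$ with $\varphi(V)=0$ in $H^*(D_n(\theta);\Q)$, then $r_n(\Z)\geq r$.
\end{lem}

\begin{proof}
Write $M=M_n(\theta)$ and $D=D_n(\theta)$.
The top eigenline defines a retraction $M-D\to\HP^n$, by which we pull back $\xi$.
The bundle $V$ extends to any open neighborhood $U$ of $D$ on which $\lambda_2>\lambda_3$.
There the section $u_\rho$ of $\fp(V)$ vanishes exactly on $D$, and off $D$ the top eigenline is $u_\rho/|u_\rho|\in P(V)$.
Hence the coboundary of $\xi^n$ in $H^{4n+1}(M,M-D)=H^{4n+1}(U,U-D)$ is the product of $h_{n-1}(V)$ and the pullback of the Thom class of $\fp(V)$.

If $[\HP^n]$ bounds a chain in $M$, this coboundary takes the value $\pm1$ on the chain.
Capping the chain with the Thom class gives a class $z\in H_{4n-4}(U)$ with $h_{n-1}(V)[z]=\pm1$.
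Now choose $U$ so small that the assumed vanishing holds on $U$.
Then $h_{n-1}(V)[z]$ is zero in the first case and divisible by $p$ in the second, a contradiction.
\end{proof}

To work uniformly in $n$, we remember only the distribution of $u_x\in\fp(V)$.
For $u,u'\in\R^5$, write $t=|u|$ and $s=1-t$, define $t'$ and $s'$ in the same way, and put
\[
K(u,u')=\tfrac12(tt'+u\cdot u').
\]
Let $\cK(\theta)$ be the set of probability measures $m$ on the shell $\{\frac23\leq|u|\leq1\}$ that have barycenter $0$ and satisfy
\begin{gather}
\sqrt{K(u,u')}\geq\sqrt\theta-\sqrt{ss'}\quad\text{for all }u,u'\in\supp(m),\label{eq:P1}\\
\iint\big(K(u,u')+ss'-\theta\big)\,|G(u)-G(u')|^2\,dm\,dm\geq0\quad\text{for all continuous vector-valued }G.\label{eq:P2}
\end{gather}
These conditions are closed and invariant under $\mathrm{SO}(5)$.
Thus $\cK(\theta)$ is a compact metrizable $\mathrm{Sp}(2)$-space, and $\cK(\theta)=\bigcap_{\theta'<\theta}\cK(\theta')$.

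\begin{lem}\label{lemma:pushforward}
Pushing $\mu$ forward by $x\mapsto u_x$ defines an equivariant map from the frame bundle of $V\to D_n(\theta)$ to $\cK(\theta)$.
\end{lem}

\begin{proof}
Let $\mu$ be balanced, with top eigenvalue $\lambda$.
Then $u_\rho=0$ and $\rho^o=0$, and $\rho^\perp$ has trace $1-2\lambda$.
The first equation says that the barycenter is $0$.
For $x\in\supp(\mu)$ we have
\[
\tfrac13<\theta\leq(\rho,xx^*)\leq\lambda(1-s_x)+(1-2\lambda)s_x,
\]
so $(3\lambda-1)s_x<\lambda-\frac13$ and $s_x<\frac13$.
Condition~\eqref{eq:P1} follows from~\eqref{eq:triangle}.

For~\eqref{eq:P2}, integrate $(|\ip xy|^2-\theta)\,|G(u_x)-G(u_y)|^2\geq0$ and expand by~\eqref{eq:blocks}.
The $V^\perp$ term in~\eqref{eq:blocks} is at most $s_xs_y$.
Since $\rho^o=0$, the off-diagonal term contributes $-2\,|\int(xx^*)^o\otimes G(u_x)\,d\mu|^2\leq0$ to the integral.
\end{proof}

\section{Measures with Symmetry}\label{section:symmetry}

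In order to apply Lemma~\ref{lemma:localization}, we need to know which subgroups of $T$ fix a point of $\cK(\theta)$.
We start with the involution $\iota$.

\begin{lem}\label{lemma:involution}
If $\theta>\frac13$, then no measure in $\cK(\theta)$ is invariant under $\iota$.
\end{lem}

\begin{proof}
Decreasing $\theta$, we may assume $\theta\leq\frac49$.
Suppose $m$ is invariant, and let $z$ be the coordinate along the fixed line of $\iota$.
Since $K(u,\iota u)=z^2$, condition~\eqref{eq:P1} gives $|z|\geq\sqrt\theta-s>0$ on the support.
Both signs of $z$ occur, because the barycenter is $0$.
Let $s_\pm$ be the mean of $s$ over the part where $\pm z>0$.
The other four coordinates have mean zero on each part, so~\eqref{eq:P2} with $G=\mathrm{sign}(z)$ gives
\begin{align*}
2\theta&\leq(1-s_+)(1-s_-)-(\sqrt\theta-s_+)(\sqrt\theta-s_-)+2s_+s_-\\
&=1-\theta-(1-\sqrt\theta)(s_++s_-)+2s_+s_-.
\end{align*}
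As $s_\pm\leq\frac13\leq1-\sqrt\theta$, the right side is at most $1-\theta$.
Hence $\theta\leq\frac13$, a contradiction.
\end{proof}

Next we treat circle actions.
A \emph{model set} is an isometric copy of the configuration from Proposition~\ref{prop:upper} with $c=\frac14$, lying either in the unit sphere of $\R^5$ or in a projective line of $\HP^n$.
It consists of unit vectors $p_1,p_2,p_3\in\R^3$ with pairwise inner products $-\frac14$, together with the circle
\[
\{(z_0,f)\in\R^3\oplus\R^2 \mid |f|^2=\tfrac58\},\qquad z_0=-\tfrac12(p_1+p_2+p_3).
\]

\begin{lem}\label{lemma:circles}
\leavevmode
\begin{enumerate}
\item The set $\cK(\theta)$ is empty for $\theta>\frac25$, and every measure in $\cK(\frac25)$ is the uniform measure on the vertices of a regular $5$-simplex inscribed in $S^4$.
\item If $m\in\cK(\frac38)$ is invariant under a circle subgroup of $\mathrm{SO}(5)$, then this subgroup fixes a $3$-dimensional subspace pointwise and $\supp(m)$ is a model set.
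\end{enumerate}
\end{lem}

\begin{proof}
Let $m\in\cK(\theta)$ with $\theta\geq\frac38$, and let $\bar s$ and $\bar t=1-\bar s$ be the means of $s$ and $t$.
For a vector-valued function $g$, put
\[
\cE(g)=\iint(K+ss'-\theta)\,g(u)\cdot g(u')\,dm\,dm.
\]
If $\sum_i|g_i|^2=1$ everywhere, then~\eqref{eq:P2} with $G=(g_i)_i$ reads
\begin{equation}\label{eq:budget}
\sum_i\cE(g_i)\leq\tfrac12\bar t^{\,2}+\bar s^2-\theta.
\end{equation}
Let $z$ be the projection of $u$ to a subspace of dimension $e$, let $g=z/t$, and let $a=\int|z|^2/t\,dm$.
Since $\int tg\,dm=0$, we have $\int g\,dm=\int sg\,dm$.
Therefore
\begin{equation}\label{eq:linear}
\cE(z/t)=\frac12\Big|\int u\otimes g\,dm\Big|^2+(1-\theta)\Big|\int g\,dm\Big|^2\geq\frac12\Big|\int\frac{z\otimes z}{t}\,dm\Big|^2\geq\frac{a^2}{2e}.
\end{equation}

Taking $z=u$ in~\eqref{eq:budget} and~\eqref{eq:linear} gives $\theta\leq\frac25(1-\bar s)^2+\bar s^2$.
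The right side is convex in $\bar s$ and is less than $\frac38$ at both $\bar s=\frac1{30}$ and $\bar s=\frac13$.
Hence
\begin{equation}\label{eq:small}
\bar s<\tfrac1{30},
\end{equation}
and $\theta\leq\frac25$.
If $\theta=\frac25$, then $\bar s=0$ and equality holds in~\eqref{eq:P2} for $G=u$.
The integrand is nonnegative by~\eqref{eq:P1}, so distinct support points have inner product $-\frac15$.
Since the barycenter is $0$, this proves (1).

For (2), let $\theta=\frac38$, and let $z$ be the projection of $u$ to the fixed subspace of the circle.
Suppose $\Phi$ is a function such that for all $u,u'$, some element $\tau$ of the circle satisfies $u\cdot\tau u'\leq z\cdot z'-\Phi(u,u')$.
Applying~\eqref{eq:P1} to $u$ and $\tau u'$ gives, on the support,
\[
\tfrac12(tt'+z\cdot z')-\theta\geq\tfrac12\Phi(u,u')-2\sqrt{\theta ss'}.
\]
The left side is the average of $K-\theta$ over the orbit of $u'$.
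So for any invariant function $g\geq0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:radial}
\cE(g)\geq\frac12\iint\Phi(u,u')\,g(u)g(u')\,dm\,dm-2\sqrt\theta\,\bar s\int g^2\,dm.
\end{equation}

Suppose first that the circle rotates two planes, with integer speeds $0<k_1\leq k_2$.
Write $u=(z,f_1,f_2)$ and $b_i=\int|f_i|^2/t\,dm$, so that $a+b_1+b_2=\bar t$.
Assume $k_1<k_2$.
There are $k_2$ parameter values that turn $f_2'$ opposite to $f_2$, and $f_1\cdot\tau f_1'$ averages to zero over them.
So we may take $\Phi=|f_2||f_2'|$.
We may also take $\Phi=|f_1||f_1'|/\sqrt2$.
If $k_1$ does not divide $k_2$, this follows from the same argument.
Otherwise, turn $f_1'$ opposite to $f_1$ and then change the parameter by $\pm\pi/(2k_2)$.
This moves $f_1'$ through an angle of at most $\pi/4$, and the two choices give opposite values of $f_2\cdot\tau f_2'$.
Using~\eqref{eq:linear} for $z/t$ and~\eqref{eq:radial} for $|f_1|/t$ and $|f_2|/t$, the left side of~\eqref{eq:budget} is at least
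\begin{equation}\label{eq:twoplanes}
\frac12\Big(a^2+\frac{b_1^2}{\sqrt2}+b_2^2\Big)-2\sqrt\theta\,\bar s\geq\frac{\bar t^{\,2}}{2(2+\sqrt2)}-2\sqrt\theta\,\bar s.
\end{equation}
If $k_1=k_2$, the circle acts on $f=(f_1,f_2)\in\CC^2$ by scalars, and we take $\Phi=|\ip f{f'}|$ and $g=|f|/t$.
The double integral in~\eqref{eq:radial} is then at least $\iint|\ip f{f'}|^2/(tt')\geq\frac12(b_1+b_2)^2$.
This gives the lower bound $\frac16\bar t^{\,2}-2\sqrt\theta\,\bar s$, which is stronger than~\eqref{eq:twoplanes}.
In both cases~\eqref{eq:budget} yields
\[
\tfrac38\leq\tfrac{\sqrt2}4(1-\bar s)^2+\sqrt{\tfrac32}\,\bar s+\bar s^2.
\]
The right side is convex and is less than $0.373$ at both $\bar s=0$ and $\bar s=\frac1{30}$.
This contradicts~\eqref{eq:small}.

So the circle rotates only one plane.
Write $u=(z,f)\in\R^3\oplus\R^2$ and $b=\int|f|^2/t\,dm=\bar t-a$.
Take $\Phi=|f||f'|$ and $g=|f|/t$, for which $\int g^2\,dm\leq b+\bar s$.
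Then~\eqref{eq:budget}, \eqref{eq:linear}, and~\eqref{eq:radial} give
\begin{equation}\label{eq:oneplane}
\tfrac16a^2+\tfrac12b^2-2\sqrt\theta\,\bar s(b+\bar s)\leq\tfrac12\bar t^{\,2}+\bar s^2-\tfrac38.
\end{equation}
Put $b=\frac14\bar t+b'$.
Then $\frac16a^2+\frac12b^2=\frac18\bar t^{\,2}+\frac23b'^2$, and $\frac23b'^2-2\sqrt\theta\,\bar sb'\geq-\frac9{16}\bar s^2$.
Hence
\[
\big(\tfrac34-\tfrac12\sqrt\theta\big)\,\bar s\leq\big(\tfrac{31}{16}+2\sqrt\theta\big)\,\bar s^2,
\]
and so $0.4\,\bar s\leq4\bar s^2$.
By~\eqref{eq:small}, $\bar s=0$.

Now~\eqref{eq:oneplane} forces $b=\frac14$, and each inequality used to derive it is an equality.
Equality in~\eqref{eq:budget} says that $u\cdot u'=-\frac14$ for support points in different orbits.
This is impossible if both orbits are circles, so exactly one orbit is a circle.
Equality in~\eqref{eq:radial} shows that $|f|^2=|z|^2+\frac14$ on it, that is, $|f|^2=\frac58$.
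The other support points are unit vectors of $\R^3$ that lie in an affine plane and are pairwise equidistant, so there are at most three of them.
Equality in~\eqref{eq:linear} shows that $z$ has nonsingular covariance, so there are exactly three.
Thus $\supp(m)$ is a model set.
\end{proof}

These two lemmas already give our results over $\Z$ and $\F_2$.

\begin{thm}\label{thm:integral}
Let $n_2$ be the largest power of $2$ dividing $n$.
\begin{enumerate}
\item If $n$ is odd, then $\FR(\HP^n;\F_2)=\frac12\arccos(-\frac15)$.
\item Along a sequence of values of $n$, $\FR(\HP^n;\F_2)$ tends to $\frac12\arccos(-\frac13)$ if and only if $n_2\to\infty$.
\item We have $\sup_n\FR(\HP^n;\Z)=\frac12\arccos(-\frac13)$. The supremum is not attained, and it is the limit as $n_2\to\infty$.
\item We have $\liminf_n\FR(\HP^n;\Z)>\frac12\arccos(-\frac14)\geq\sup_n\FR(\HP^n;\Q)$.
\end{enumerate}
\end{thm}

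\begin{proof}
For $\theta>\frac25$, the space $D_n(\theta)$ is empty by Lemmas~\ref{lemma:pushforward} and~\ref{lemma:circles}.
Lemma~\ref{lemma:obstruction} then recovers Katz's bound $r_n(\F_2)\geq\arccos(-\frac15)$, and Proposition~\ref{prop:upper} gives (1).

Fix $\theta>\frac13$.
Each stabilizer of $T$ on $\cK(\theta)$ contains $-1$, and by Lemma~\ref{lemma:involution} it does not contain $\iota$.
So it lies in the kernel of a character $l_1e_1+l_2e_2$ with $l_1$ and $l_2$ both odd.
By Lemma~\ref{lemma:localization}, there is an $N$ independent of $n$ such that $(e_1+e_2)^N=0$ modulo $2$ over $D_n(\theta)$.
For any prime power $p^i$ dividing $n$, the polynomial $\xi_1^n-\xi_2^n$ is divisible by $\xi_1^{p^i}-\xi_2^{p^i}$, so
\begin{equation}\label{eq:frobenius}
(\xi_1-\xi_2)^{p^i-1}\text{ divides }h_{n-1}\text{ modulo }p.
\end{equation}
Thus $h_{n-1}(V)=0$ modulo $2$ when $n_2>N$, and then $r_n(\F_2)\geq r$ by Lemma~\ref{lemma:obstruction}.
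Here $r<\arccos(-\frac13)$ is arbitrary.
Together with Proposition~\ref{prop:upper} and the inequality $r_n(\F_2)\leq r_n(\Z)$, this proves (2) and (3).

For (4), we claim that for some $\theta<\frac38$, the only circles of $T$ with fixed points in $\cK(\theta)$ are the kernels of $e_1-e_2$ and $e_1+e_2$.
Otherwise there are $\theta_i\uparrow\frac38$ and $m_i\in\cK(\theta_i)$ fixed by other circles.
Along a subsequence, the $m_i$ converge in $\cK(\frac38)$, and the circles are either constant or converge to $T$.
The limit measure is then fixed by a circle that rotates two planes, contrary to Lemma~\ref{lemma:circles}.

For this $\theta$, each stabilizer lies in the kernel of a nonzero multiple of $e_1-e_2$ or of $e_1+e_2$.
By Lemma~\ref{lemma:localization}, $(\xi_1-\xi_2)^{2N}$ vanishes rationally on $D_n(\theta)$ for some $N$ independent of $n$.
Every large $n$ is divisible by a prime power $p^i>2N$.
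By~\eqref{eq:frobenius}, $h_{n-1}$ is then congruent modulo $p$ to the product of $(\xi_1-\xi_2)^{2N}$ and an integral symmetric polynomial.
Lemma~\ref{lemma:obstruction} gives $r_n(\Z)\geq r>\arccos(-\frac14)$.
The remaining inequality follows from Proposition~\ref{prop:upper}.
\end{proof}

\section{Longitudes Near a Model Set}\label{section:longitudes}

To find the rational filling radius exactly, we must understand subsets of $\HP^n$ that are close to a model set.
First we check that a model set cannot be enlarged.

\begin{lem}\label{lemma:maximal}
For each $\eta_0>0$ there is an $\eta\in(0,\eta_0)$, independent of $n$, with the following property.
If $\Sigma\subset\HP^n$ has diameter at most $\arccos(-\frac14)$ and a model set $S$ lies in the $\eta$-neighborhood of $\Sigma$, then $\Sigma$ lies in the $\eta_0$-neighborhood of $S$.
\end{lem}

\begin{proof}
A point and a projective line lie in a copy of $\HP^2$.
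By compactness, it therefore suffices to show that $x\in S$ whenever $|\ip xp|^2\geq\frac38$ for all $p\in S$.
Use coordinates relative to the line of $S$, and let $\hat u=u_x/t_x$.
Then $t_x(1+\hat u\cdot p)\geq\frac34$, so $\hat u\cdot p\geq-\frac14$ for all $p\in S$.
The vectors $(\frac12,p)\in\R^6$ generate the orthogonal sum of three rays and a circular cone of aperture $\frac\pi2$.
This cone is self-dual, so it contains $(\frac12,\hat u)$.
Thus the unit vector $\hat u$ lies in the convex hull of $S$, and hence in $S$.
Now $\hat u\cdot p=-\frac14$ for some $p\in S$, which forces $t_x=1$.
\end{proof}

For the rest of the paper, $\eta_0$ is a sufficiently small absolute constant and $\eta$ is given by Lemma~\ref{lemma:maximal}.
We let $q$ be an odd integer that is large in terms of $\eta_0$, and we choose the scale so that
\begin{equation}\label{eq:scale}
c=\frac1{3+\sec\gamma}\quad\text{for some }\gamma\in\Big(\frac\pi q,\frac\pi{q-1}\Big).
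\end{equation}
In particular, $\theta>\frac38$ and $|c-\frac14|<\eta_0$.
The constant $C$ below, and all implied constants, are absolute.

Call a closed set $\Sigma\subset\HP^n$ of diameter at most $r$ \emph{admissible} if it lies in the closed $\eta_0$-neighborhood of a model set and meets the closed $\eta_0$-balls about $p_1$, $p_2$, and $p_3$.
It splits into parts $\Sigma_1,\Sigma_2,\Sigma_3$ near these points and a part $\Sigma_0$ near the circle.
An \emph{anchor} is a triple of probability measures $\omega_j$ on $\Sigma_j$, for $j=1,2,3$.

Given an anchor, put $\rho_j=\int xx^*\,d\omega_j$, and let $W$ be the span of the top two eigenvectors of $\rho_1+\rho_2+\rho_3$.
For the model itself this operator has rank $2$, so $P(W)$ is well defined and is $O(\eta_0)$-close to the line of the model.
In this section coordinates are taken relative to $W$, and $t_j,u_j,s_j$ denote those of $\rho_j$.
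Let $E\subset\fp(W)$ be the span of $u_1,u_2,u_3$, and let $N=E^\perp$, a plane.
For $x\in\Sigma_0$, write $u_x=z_x+f_x\in E\oplus N$.
Then $|f_x|^2=\frac58+O(\eta_0)$, and we call $f_x/|f_x|$ the \emph{longitude} of $x$.

If $A$ and $B$ are averages of operators $xx^*$ with $x\in\Sigma$, then $\sigma(A,B)=2(A,B)-2\theta$ is nonnegative.
Define
\begin{gather*}
R(x)=\frac{c+|z_x|^2+s_x}{|f_x|^2},\qquad \varepsilon=\sum_j\big(t_j^2-|u_j|^2\big),\\
\Delta(x)=s_x+\sum_js_j+\sum_j\sigma(xx^*,\rho_j)+\sum_{j\neq k}\sigma(\rho_j,\rho_k).
\end{gather*}
The number $\Delta(x)$ measures the distance from the configuration in Proposition~\ref{prop:upper}.
The number $\varepsilon$ measures the spread of the anchor, and it vanishes if the $\omega_j$ are delta measures.
Both are nonnegative and $O(\eta_0)$.
We prove the following estimates in Appendix~\ref{appendix}.

\begin{lem}\label{lemma:estimates}
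Let $\Sigma$ be admissible, fix an anchor, and let $x,y\in\Sigma_0$.
\begin{enumerate}
\item If the longitudes of $x$ and $y$ make an angle $\pi-\vartheta$, then $\cos\vartheta\leq\sqrt{R(x)R(y)}$.
\item We have $R(x)\leq\cos\gamma-\Delta(x)/C+C\varepsilon$.
\item Call $x$ and $y$ \emph{transverse} if their longitudes make an angle in $[\frac1{10},\pi-\frac1{10}]$. In that case, $\varepsilon\leq C\eta_0(\Delta(x)+\Delta(y))$.
\end{enumerate}
\end{lem}

Since $\eta_0$ is small, (2) and (3) show that transverse points satisfy
\begin{equation}\label{eq:transverse}
\min\{R(x),R(y)\}\leq\cos\gamma-\tfrac1{2C}\max\{\Delta(x),\Delta(y)\}.
\end{equation}
For a general anchor, the estimates do not prevent two longitudes from being antipodal.
The next lemma shows that this cannot happen when there are many arcs.

\begin{lem}\label{lemma:many_arcs}
Let $\Sigma$ be admissible and fix an anchor.
Suppose the set of longitudes has a closed subset $\Theta$ with $\gap(\Theta)\geq\gamma/2$ and $\arcs(\Theta)\geq q/2$.
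\begin{enumerate}
\item We have $R\leq\cos(0.9\gamma)$ on all of $\Sigma_0$, and $\arcs(\Theta)\leq q-2$.
\item If $\arcs(\Theta)\geq q-L$ and $q$ is large in terms of $L$ and $\eta$, then some model set lies in the open $\eta$-neighborhood of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Theta$ has at least $q$ switches, so at least $q/2$ of them have length at most $4\gamma$.
These short switches have total length at least $q\gamma/4>\pi/4$.
By Lemma~\ref{lemma:estimates}(1), each has an endpoint that is, up to sign, the longitude of a point with $R\geq\cos4\gamma$.
If no two of these points were transverse, the short switches would have total length at most $\frac25+16\gamma<\pi/4$.
So two of them are transverse.
By~\eqref{eq:transverse}, both have $\Delta=O(\gamma^2)$, and Lemma~\ref{lemma:estimates}(3) gives $\varepsilon=O(\eta_0\gamma^2)$.
Lemma~\ref{lemma:estimates}(2) now shows that $R\leq\cos(0.9\gamma)$ on $\Sigma_0$.
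Hence the full set of longitudes has gap at least $0.9\gamma$, and it has at least as many arcs as $\Theta$.

Move the anchor linearly to a triple of delta measures.
The longitudes move continuously.
As long as their gap is at least $\gamma/2$, the number of arcs is unchanged, and the previous paragraph shows that the gap is in fact at least $0.9\gamma$.
So this holds along the entire path.
At the end of the path $\varepsilon=0$, so $R\leq\cos\gamma$ and the gap is at least $\gamma>\pi/q$.
By~\eqref{eq:arcs}, the number of arcs is less than $q$, and being odd, it is at most $q-2$.
This proves (1).

For (2), keep this last anchor.
There are at least $2(q-L)$ switches, each longer than $\pi/q$.
So every switch has length $O(L/q)$, and the blue endpoints of switches are $O(L/q)$-dense in the circle.
Let $x$ be a point whose longitude is such an endpoint.
Since $R\leq1$ on $\Sigma_0$, Lemma~\ref{lemma:estimates}(1) gives $R(x)\geq1-O(L^2/q^2)$, and Lemma~\ref{lemma:estimates}(2) gives $\Delta(x)=O(L^2/q^2)$.
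Thus, uniformly as $q\to\infty$, the numbers $s_x$ and $s_j$ tend to $0$, while $u_x\cdot u_j$ and $u_j\cdot u_k$ for $j\neq k$ tend to $-\frac14$.
These points $x$ and the three anchor points therefore form a set whose Hausdorff distance from a model set in $P(W)$ tends to $0$.
\end{proof}

\section{The Rational Filling Radius}\label{section:rational}

We now combine localization away from the model sets with the count of arcs near them.

\begin{prop}\label{prop:vanishing}
Let $n$ be sufficiently large, let $q=4n-1$, and choose the scale as in~\eqref{eq:scale}.
Then every rational characteristic class of $V$ of degree $4n-4$ vanishes on $D=D_n(\theta)$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $\mu\in D$ such that some model set lies in the open $\eta$-neighborhood of $\supp(\mu)$.
It is open in $D$.

\emph{Away from $\Omega$.}
Let $\mathcal U\subset\cK(\frac38)$ be the set of $m$ such that some model set in $\R^5$ lies in the open $\sin^2(\eta/2)$-neighborhood of $\supp(m)$.
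It is open and invariant.
By Lemma~\ref{lemma:circles}, $T$ acts on its compact complement with finite stabilizers.
Since $|\ip xp|^2=\frac12(t_x+u_x\cdot p)\geq1-|u_x-p|$ for $p\in P(V)$, the map of Lemma~\ref{lemma:pushforward} sends frames over $D-\Omega$ into this complement.
Apply Lemma~\ref{lemma:localization} to the nonzero multiples of $e_1$, and again to those of $e_2$.
We obtain a number $J$, independent of $n$, such that all rational characteristic classes of degree at least $4J$ vanish on $D-\Omega$.

\emph{Characteristic classes on $\Omega$.}
Let $\mu\in\Omega$.
By Lemma~\ref{lemma:maximal}, $\Sigma=\supp(\mu)$ is admissible and is within Hausdorff distance $\eta_0$ of a model set.
Its four parts are therefore determined up to the order of $\Sigma_1,\Sigma_2,\Sigma_3$, and the restrictions of $\mu$ to them vary continuously.
We take the normalized restrictions to $\Sigma_1,\Sigma_2,\Sigma_3$ as the anchor.

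Moving $\mu$ onto the model changes $\rho$ by $O(\eta_0)$.
Since $\lambda_1=\lambda_2$, the resulting measure has barycenter $O(\eta_0)$.
It follows that $\mu(\Sigma_j)=\frac15+O(\eta_0)$ for $j=1,2,3$, and that the probability distribution $\ell_\mu$ of longitudes on $\Sigma_0$ has barycenter $O(\eta_0)$.
Both $V$ and $W$ are close to the line of the model, so $\fp(V)\cong E\oplus N$ over $\Omega$.
The bundle $E$ has a basis defined up to order, so its rational Pontryagin classes vanish.
Hence, on the double cover that orients $N$, each rational characteristic class of $V$ of degree $2i$ is a constant multiple of $e(N)^i$.
Passing to this cover is injective on rational cohomology.

\emph{A measure on the circle.}
Put $w=(\cos(\gamma/2)-R)_+$, and let $\nu^0$ be the image of $w\,\mu|_{\Sigma_0}$ under the longitude map.
Its support has gap at least $\gamma/2$ by Lemma~\ref{lemma:estimates}(1).
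The longitudes are $O(\eta_0)$-dense, and by~\eqref{eq:transverse} no two points with $w=0$ are transverse.
So $\supp(\nu^0)$ lies in no closed semicircle.
The function $v\mapsto\int e^{v\cdot\zeta}\,d\nu^0(\zeta)$ on $N$ is therefore strictly convex and proper.
Let $v$ be its minimizer, and let $\nu_\mu$ be the normalization of $e^{v\cdot\zeta}\,d\nu^0(\zeta)$.
Then $\nu_\mu$ depends continuously on $\mu$, and $\hat\nu_\mu(1)=0$.
On the double cover, the coefficient $\hat\nu_\mu(l)$ is a section of a line bundle with Euler class $\pm l\,e(N)$.

\emph{Splitting the class.}
Let $k=2n-2$, so that $q=2k+3$.
For large $n$, any monomial in $\xi_1+\xi_2$ and $\xi_1\xi_2$ of cohomological degree $2k$ factors as $\varphi\psi$, where $\varphi$ has degree $2j\in\{4J,4J+4\}$.
Let
\[
Z=\{\mu\in\Omega \mid \hat\nu_\mu(l)=0\text{ for }l=3,5,\dots,2(k-j)+1\}.
\]
These $k-j$ sections have no common zero on $\Omega-Z$, so $e(N)^{k-j}$ and $\psi$ vanish there.
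For $\mu\in Z$, Lemma~\ref{lemma:moments} shows that $\supp(\nu_\mu)$ has at least $q-2j$ arcs.
By Lemma~\ref{lemma:many_arcs}(1), it has at most $q-2$.
So by Lemma~\ref{lemma:moments} again, the $j$ coefficients $\hat\nu_\mu(l)$ with $l=2(k-j)+3,\dots,2k+1$ odd have no common zero on $Z$.
Hence $e(N)^j$ and $\varphi$ vanish on $Z$.

We show below that $Z$ is closed in $D$.
Granting this, $\varphi$ vanishes on the union of the disjoint closed sets $Z$ and $D-\Omega$, and hence on a neighborhood of this union.
The class $\psi$ vanishes on the complement of the union.
Therefore $\varphi\psi=0$ on $D$, as required.

\emph{The set $Z$ is closed.}
Let $\mu_i\in Z$ converge to $\mu\in D$.
Passing to a subsequence, we may assume that the associated model sets converge.
Then the four restrictions of $\mu_i$ converge, with masses bounded below, so $\Sigma=\supp(\mu)$ is admissible.
The anchors and the planes $N$ converge as well, and $\ell_{\mu_i}$ converges to the distribution $\ell$ of longitudes of $\mu$.
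We may also assume that $\nu_{\mu_i}$ converges to a measure $\nu$.
By Lemma~\ref{lemma:many_arcs}(1), $\supp(\nu)$ has gap at least $0.9\gamma$, and by Lemma~\ref{lemma:moments} it has at least $q-2j$ arcs.
Adding the lengths of the switches shows that an arc missing $\supp(\nu)$ has length at most $\frac\pi5+O(j/q)<1$.

By Lemma~\ref{lemma:many_arcs}(1), the weight $w$ for $\mu_i$ lies between $\cos(\gamma/2)-\cos(0.9\gamma)$ and $1$.
So up to factors bounded independently of $i$, the measure $\ell_{\mu_i}$ is the normalization of $e^{-v_i\cdot\zeta}\,d\nu_{\mu_i}(\zeta)$, where $v_i$ is the minimizer above.
Suppose $|v_i|\to\infty$ and $-v_i/|v_i|\to\zeta_0$ along a subsequence.
Since $\nu$ gives positive mass to the open arc of radius $\frac12$ about $\zeta_0$, the measure $\ell$ is supported in the closure of this arc.
This is impossible, because $\ell$ has barycenter $O(\eta_0)$.
Hence the $v_i$ are bounded and $\supp(\nu)\subseteq\supp(\ell)$.
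Lemma~\ref{lemma:many_arcs}(2) with $\Theta=\supp(\nu)$ and $L=4J+4$ now gives $\mu\in\Omega$, and by continuity $\mu\in Z$.
\end{proof}

\begin{thm}\label{thm:rational}
For all but finitely many $n$,
\[
\FR(\HP^n;\Q)=\frac12\arccos\left(\frac{-1}{3+\sec\frac{\pi}{4n-1}}\right).
\]
For every $n\geq2$, the left side is at most the right side and is strictly greater than $\frac12\arccos(-\frac15)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:upper} gives $r_n(\Q)\leq\alpha_n$ for all $n$.
For large $n$, Proposition~\ref{prop:vanishing} and Lemma~\ref{lemma:obstruction} show that $r_n(\Q)\geq r$ for each scale in~\eqref{eq:scale}.
Letting $\gamma$ decrease to $\pi/(4n-1)$ gives $r_n(\Q)\geq\alpha_n$.

By Lemma~\ref{lemma:circles}(1), $\cK(\frac25)$ lies in a single $\mathrm{Sp}(2)$-orbit with finite stabilizer.
For $\theta$ slightly less than $\frac25$, the space $\cK(\theta)$ lies in a tube about this orbit (Theorem~II.5.4 of~\cite{Bredon}) and so maps equivariantly to it.
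Then $V\to D_n(\theta)$ has finite structure group, and $h_{n-1}(V)$ vanishes rationally for $n\geq2$.
Lemma~\ref{lemma:obstruction} gives the strict lower bound.
\end{proof}

\section{Conclusion}

For large $n$, the rational fundamental class of $\HP^n$ dies at the moment when the metric thickening of a certain circle in a projective line becomes $S^{4n-1}$.
We did not need to know the homotopy types of the thickenings of $\HP^n$, or even of $S^4$, to see this.
It was enough to classify the measures with symmetry and to study a neighborhood of them.
The same approach may apply to other symmetric spaces.

Several questions remain.
The number $J$ in Proposition~\ref{prop:vanishing} comes from compactness, so we have no explicit bound on the exceptions in Theorem~\ref{thm:rational}.
The formula is correct for $n=1$, and we do not know whether there are any exceptions.
Over $\Z$, we have not determined the individual values for $n\geq2$, and we have proved convergence to $\frac12\arccos(-\frac13)$ only as $n_2\to\infty$.
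Finally, the filling radius of the Cayley plane is still unknown.

\begin{thebibliography}{99}

\bibitem{AA}
Micha{\l} Adamaszek and Henry Adams.
\newblock The Vietoris--Rips complexes of a circle.
\newblock {\em Pacific Journal of Mathematics}, 290(1):1--40, 2017.

\bibitem{AAF}
Micha{\l} Adamaszek, Henry Adams, and Florian Frick.
\newblock Metric reconstruction via optimal transport.
\newblock {\em SIAM Journal on Applied Algebra and Geometry}, 2(4):597--619, 2018.

\bibitem{ABF}
Henry Adams, Johnathan Bush, and Florian Frick.
\newblock Metric thickenings, Borsuk--Ulam theorems, and orbitopes.
\newblock {\em Mathematika}, 66:79--102, 2020.

\bibitem{ALMSD}
Henry Adams, Evgeniya Lagoda, Michael Moy, Nikola Sadovek, and Aditya De~Saha.
\newblock Persistent equivariant cohomology.
\newblock arXiv:2408.17331, 2024.

\bibitem{AMMW}
Henry Adams, Facundo M\'emoli, Michael Moy, and Qingsong Wang.
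\newblock The persistent topology of optimal transport based metric thickenings.
\newblock arXiv:2109.15061, 2021.

\bibitem{Bredon}
Glen~E. Bredon.
\newblock {\em Introduction to Compact Transformation Groups}.
\newblock Academic Press, 1972.

\bibitem{tomDieck}
Tammo tom Dieck.
\newblock {\em Transformation Groups}.
\newblock De Gruyter, 1987.

\bibitem{Gromov}
Mikhael Gromov.
\newblock Filling Riemannian manifolds.
\newblock {\em Journal of Differential Geometry}, 18:1--147, 1983.

\bibitem{Katz83}
Mikhail Katz.
\newblock The filling radius of two-point homogeneous spaces.
\newblock {\em Journal of Differential Geometry}, 18:505--511, 1983.

\bibitem{Katz91}
Mikhail Katz.
\newblock The rational filling radius of complex projective space.
\newblock {\em Topology and its Applications}, 42:201--215, 1991.

\bibitem{LMO}
Sunhyuk Lim, Facundo M\'emoli, and Osman~Berat Okutan.
\newblock Vietoris--Rips persistent homology, injective metric spaces, and the filling radius.
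\newblock {\em Algebraic \& Geometric Topology}, 24(2):1019--1100, 2024.

\bibitem{Lovasz}
L\'aszl\'o Lov\'asz.
\newblock Self-dual polytopes and the chromatic number of distance graphs on the sphere.
\newblock {\em Acta Scientiarum Mathematicarum (Szeged)}, 45:317--323, 1983.

\bibitem{MW}
Facundo M\'emoli and Qingsong Wang.
\newblock Critical diameters and Vietoris--Rips filtrations.
\newblock arXiv:2609.33009, 2026.

\bibitem{Moy}
Michael Moy.
\newblock Vietoris--Rips metric thickenings of the circle.
\newblock arXiv:2206.03539, 2022.

\bibitem{ZGY}
Ruiqi Zhao, Zhiyuan Gan, and Sijin Yu.
\newblock The integral filling radius of complex projective space.
\newblock arXiv:2612.32786, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lemma:estimates}}\label{appendix}

We keep the notation of Section~\ref{section:longitudes}.
Write $\tau(A,B)=(A^o,B^o)+(A^\perp,B^\perp)$, so that~\eqref{eq:blocks} becomes
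\begin{equation}\label{eq:slack}
u_A\cdot u_B+c=\sigma(A,B)+(1-t_At_B)-2\tau(A,B).
\end{equation}
An average $A$ of operators $xx^*$ satisfies $|A^o|^2\leq2s_A$ and $|A^\perp|\leq s_A$.
Hence $\tau(A,B)=O(s_A+s_B)$.

\begin{proof}[Proof of Lemma~\ref{lemma:estimates}]
For (1), put $\varsigma=\sqrt{s_xs_y}$.
By~\eqref{eq:triangle}, $t_xt_y+u_x\cdot u_y\geq2\theta-4\sqrt\theta\,\varsigma$.
Also $1-t_xt_y\geq2\varsigma-\varsigma^2$.
Since $4\sqrt\theta-2+\varsigma<1$, we obtain $u_x\cdot u_y\geq-c-\varsigma$.
By the Cauchy--Schwarz inequality,
\[
|f_x||f_y|\cos\vartheta=-f_x\cdot f_y\leq c+z_x\cdot z_y+\sqrt{s_xs_y}\leq|f_x||f_y|\sqrt{R(x)R(y)}.
\]

For (2), write $\Delta=\Delta(x)$.
Let $\Gamma$ be the Gram matrix of $u_1,u_2,u_3$ and let $b_j=u_x\cdot u_j$, so that $|z_x|^2=b^{\mathsf T}\Gamma^{-1}b$.
We compare these with the matrix $\Gamma^0$ that has diagonal entries $1$ and other entries $-c$, and with the vector $b^0=(-c,-c,-c)$.
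By~\eqref{eq:slack} and the definition of $\varepsilon$, all entries of $\Gamma-\Gamma^0$ and $b-b^0$ are $O(\Delta+\varepsilon)$.
Each entry of $(\Gamma^0)^{-1}b^0$ equals $-\kappa$, where $\kappa=c/(1-2c)=\frac12+O(\eta_0)$.
Taylor's formula gives
\[
|z_x|^2=\frac{3c^2}{1-2c}-F,\qquad
F=2\kappa\sum_j(b_j-b_j^0)+\kappa^2\sum_{j,k}(\Gamma_{jk}-\Gamma^0_{jk})+O\big((\Delta+\varepsilon)^2\big).
\]
The choice of $W$ means that $\sum_j\rho_j^o=0$.
Therefore
\[
\sum_j\tau(xx^*,\rho_j)=O(\Delta^2),\qquad\sum_{j\neq k}\tau(\rho_j,\rho_k)=-\sum_j|\rho_j^o|^2+O(\Delta^2).
\]
Summing~\eqref{eq:slack}, and using $\sum_j(|u_j|^2-1)=\sum_j(t_j^2-1)-\varepsilon$ for the diagonal of $\Gamma$, we find
\begin{align*}
\sum_j(b_j-b_j^0)&=\sum_j\sigma(xx^*,\rho_j)+3s_x+\sum_js_j+O(\Delta^2),\\
\sum_{j,k}(\Gamma_{jk}-\Gamma_{jk}^0)&\geq\sum_{j\neq k}\sigma(\rho_j,\rho_k)+2\sum_js_j-\varepsilon-O(\Delta^2).
\end{align*}
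Since $\Delta+\varepsilon=O(\eta_0)$, the error terms can be absorbed, and $F\geq2s_x+\frac15\Delta-\varepsilon$.
Finally, $|f_x|^2=(1-s_x)^2-|z_x|^2$, so the last identity in~\eqref{eq:model} gives
\[
|f_x|^2\,(R(x)-\cos\gamma)=-(1+\cos\gamma)F+s_x+(2s_x-s_x^2)\cos\gamma\leq-\tfrac15\Delta+2\varepsilon.
\]
As $|f_x|^2=\frac58+O(\eta_0)$, this proves (2).

For (3), write $\hat u_a=u_a/t_a$ for $a\in\Sigma$, and fix $j$.
Choose $p$ and $p'$ independently at random from $\omega_j$.
Let $a$ range over four points: $x$, $y$, and one independent random point from each $\omega_k$ with $k\neq j$.
By~\eqref{eq:slack},
\[
\hat u_p\cdot\hat u_a+c=\sigma(pp^*,aa^*)+O(s_p+s_a).
\]
The left side is $O(\eta_0)$, and $\sigma$ is nonnegative.
Taking expectations gives
\[
\mathbb E\,(\hat u_p\cdot\hat u_a+c)^2=O(\eta_0)\,\mathbb E\,|\hat u_p\cdot\hat u_a+c|=O\big(\eta_0(\Delta(x)+\Delta(y))\big).
\]
The same bound therefore holds for $\mathbb E\,((\hat u_p-\hat u_{p'})\cdot\hat u_a)^2$.
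Since $x$ and $y$ are transverse and $\eta_0$ is small, the four vectors $\hat u_a$ together with $\hat u_p+\hat u_{p'}$ form a basis of $\fp(W)$ whose determinant is bounded away from zero.
The vector $\hat u_p-\hat u_{p'}$ is orthogonal to the last of these.
Hence
\[
t_j^2-|u_j|^2=\mathbb E\,t_pt_{p'}(1-\hat u_p\cdot\hat u_{p'})\leq\tfrac12\,\mathbb E\,|\hat u_p-\hat u_{p'}|^2=O\big(\eta_0(\Delta(x)+\Delta(y))\big).
\]
Summing over $j$ proves (3).
\end{proof}

\end{document}
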